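\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Obj}{\mathcal{O}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Selfish Caches Settle Within a Factor of Two:\\
Capacitated Replication Games in General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Capacitated Selfish Replication (CSR) game, each node of a network
fills a bounded cache and fetches every other object from the nearest
copy. Gopalakrishnan et al.\ showed that pure Nash equilibria always exist
in hierarchical networks and may fail to exist in general ones. For
undirected networks with binary preferences, where equilibria do exist,
they conjectured that finding one is PLS-hard.

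We prove that every metric network, with arbitrary request rates and cache
sizes, has a $2$-approximate pure Nash equilibrium, and we find one in
strongly polynomial time. On hierarchical networks the same algorithm
returns an exact equilibrium. The theorem holds for arbitrary
nondecreasing access costs when the factor is applied to distances. In that
generality the constant $2$ is optimal: for every smaller factor,
equilibria can fail to exist and deciding existence is NP-hard. For linear
costs we prove the same below $\sqrt2$. We also settle the conjecture. With
binary preferences an exact equilibrium can be found in polynomial time for
three objects, and the problem is PLS-complete for four or more, even if
all request rates are equal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that independent operators run caches in a common network. Each
stores a few objects and obtains the rest from whoever holds them nearby.
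An object becomes less worth storing when a neighbor acquires it, and more
worth storing when the neighbor drops it, so every decision invites others.
Is there a placement that all operators are content to keep, and can it be
found?

Gopalakrishnan, Kanoulas, Karuturi, Pandu Rangan, Rajaraman and
Sundaram~\cite{GKKPRS} studied this question through Capacitated Selfish
Replication (CSR) games. Their main theorem answers it positively for
\emph{hierarchical} networks, in which distances form an ultrametric. This
is a strong assumption, which three distinct points on a line already
violate. In general undirected networks they showed that equilibria need
not exist and that deciding existence is NP-complete. Their result leaves
open how serious the instability is: the nodes might be chasing small gains
or arbitrarily large ones. Their classification also has one unresolved
case, undirected networks with binary preferences, which they conjectured
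to be PLS-hard.

\subsection{Our results}

We answer the following three questions. Table~\ref{tab:results} gives a
summary.
\begin{itemize}
\item How close to an equilibrium can an arbitrary metric network get?
\item Can that guarantee be improved?
\item How hard is it to find an exact equilibrium with binary preferences?
\end{itemize}

Section~\ref{sec:model} defines \emph{$c$-equilibria}. For the usual linear
costs (the sum utility of~\cite{GKKPRS}) these are exactly the
$c$-approximate pure Nash equilibria. For other costs the factor $c$ is
applied to the distances.

Section~\ref{sec:metric} contains our main theorem: \emph{every CSR game on
a metric network has a $2$-equilibrium, and one can be computed in strongly
polynomial time.} Cache sizes are arbitrary, and every node may have its
own nondecreasing cost function for every object. More generally, we obtain
a $\kappa$-equilibrium whenever $d(i,k)\le\kappa\max\{d(i,j),d(j,k)\}$ for
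all $i,j,k$. For these costs, the theorem of~\cite{GKKPRS} on hierarchical
networks is the case $\kappa=1$. The algorithm values a copy by a
\emph{safe radius}, inside which no other node will ever want the same
object.

Section~\ref{sec:lower} shows that $2$ is the exact threshold for this
class of games. For every $c<2$ it is NP-hard to distinguish games that
have an exact equilibrium from games that have no $c$-equilibrium. The
construction uses nonlinear costs. For linear costs we prove the same
statement for $c<\sqrt2$, and we do not determine where in $[\sqrt2,2]$
their threshold lies.

Section~\ref{sec:binary} resolves the conjecture of~\cite{GKKPRS}. Finding
an equilibrium with binary preferences is PLS-complete for every fixed
number $m\ge4$ of objects, even on metric networks in which every node
requests every object at rate $1$. Four objects are needed: for three we
give a polynomial-time algorithm on all undirected networks.

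\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}\hline
\textbf{Class of games} & \textbf{Known from \cite{GKKPRS}} &
\textbf{This paper}\\\hline\hline
Metric, nondecreasing costs & Exact if hierarchical &
$2$-equilibrium in P (\ref{sec:metric}); $c<2$ NP-hard (\ref{sec:two})\\\hline
Metric, linear costs & Exact if hierarchical &
$2$-equilibrium in P (\ref{sec:metric}); $c<\sqrt2$ NP-hard
(\ref{sec:root})\\\hline
Undirected, binary, $m=3$ & In PLS & In P (\ref{sec:three})\\\hline
Undirected, binary, $m\ge4$ & In PLS & PLS-complete (\ref{sec:pls})\\\hline
\end{tabular}
\caption{NP-hardness refers to deciding whether a $c$-equilibrium exists.
The other entries refer to finding an equilibrium that always exists.
Section numbers are in parentheses.}\label{tab:results}
\end{table}

\subsection{Related work}

Chun et al.~\cite{Chun} introduced selfish caching without capacities.
Laoutaris et al.~\cite{Laoutaris} found equilibria for capacitated caches
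at equal distances, and~\cite{GKKPRS} extended this to all hierarchies.
Pacifici and D\'an~\cite{PD} proved existence on arbitrary graphs when a
node can fetch only from a neighbor or from the server. Ma, Yeh and
Huang~\cite{MYH} studied directed networks with fixed request paths. The
centralized problem, metric data placement, has constant-factor
approximation algorithms~\cite{BRS,Etesami26}. These bound the total cost
and do not address the incentives of individual nodes.

The closest results concern nodes that request all objects equally. For hop
distances in an unweighted graph, Etesami and Ba\c{s}ar obtained
polynomial convergence to an equilibrium with fewer than five objects, and
a quasi-polynomial bound for approximate best responses in general
(see~\cite{EB}). For metric distances, Etesami~\cite{Etesami} gave a
$3$-approximation of equilibrium in polynomial time. He also identified the
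exact equilibria with the local optima of a weighted Max-$k$-Cut instance,
leaving the PLS conjecture open. We know of no earlier constant-factor
guarantee on general metrics for arbitrary request rates.

Our proofs use several existing ideas. The fictional player method
of~\cite{GKKPRS} also terminates because a quantity attached to each node
only increases. Serving small radii first is a standard device in facility
location~\cite{MP}. Our three-object algorithm rests on the description of
frozen vertices in $3$-colorings by Cereceda, van den Heuvel and
Johnson~\cite{CHJ}. The jump at four objects parallels the
PSPACE-completeness of $4$-recoloring proved by Bonsma and
Cereceda~\cite{BC}, who also enforce color lists with a frozen clique.
Switching off a test circuit so that its inputs can change goes back to
Krentel~\cite{Krentel} and to Sch\"affer and Yannakakis~\cite{SY}. Their
reductions add weights, whereas a CSR node sees only the nearest copy of
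each object, which makes the objective lexicographic. Scheder and
Tantow~\cite{ST} proved PLS-completeness for other lexicographic
objectives, including Max-$4$-SAT.

\section{A model for CSR games and approximate equilibria}\label{sec:model}

There is a set $V$ of $n$ nodes and a set $\Obj$ of $m$ objects of equal
size. A \emph{server} $s\notin V$ holds every object and makes no choices.
Distances are given by a symmetric nonnegative function $d$ on
$V\cup\{s\}$ with $d(i,i)=0$. For $\kappa\ge1$, the network is a
\emph{$\kappa$-inframetric}~\cite{FLV} if
\[
d(i,k)\le\kappa\max\{d(i,j),d(j,k)\}\qquad\text{for all }i,j,k\in V\cup\{s\}.
\]
Hierarchical networks are the case $\kappa=1$, and every metric is a
$2$-inframetric.

\para{CSR games}
Node $i$ has a capacity $b_i\in\{1,\dots,m\}$ and chooses a set
$P_i\subseteq\Obj$ with $|P_i|\le b_i$. Given the placement $P=(P_i)_{i\in V}$,
let $\rho_i(\alpha)$ be the distance from $i$ to the nearest holder of
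$\alpha$ \emph{other than $i$}, the server included. This number does not
depend on $P_i$. For each object $\alpha$, node $i$ has a nondecreasing cost
function $f_{i\alpha}:[0,\infty)\to[0,\infty)$, and it pays
\[
C_i(P)=\sum_{\alpha\notin P_i}f_{i\alpha}(\rho_i(\alpha)).
\]
Costs are \emph{linear} if $f_{i\alpha}(x)=r_i(\alpha)\,x$ for request rates
$r_i(\alpha)\ge0$. Preferences are \emph{binary} if, in addition, all rates
are $0$ or $1$.

\para{Approximate equilibria}
For $c\ge1$, a placement $P$ is a \emph{$c$-equilibrium} if, for every node
$i$ and every $Q_i\subseteq\Obj$ with $|Q_i|\le b_i$,
\begin{equation}\label{eq:def}
\sum_{\alpha\notin P_i}f_{i\alpha}\bigl(\rho_i(\alpha)/c\bigr)
\;\le\; C_i(Q_i,P_{-i}).
\end{equation}
We call the left side the \emph{discounted cost} of $i$. A $1$-equilibrium
is a pure Nash equilibrium, or simply an \emph{equilibrium}. For linear
costs, \eqref{eq:def} is the usual condition
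$C_i(P)\le c\cdot C_i(Q_i,P_{-i})$. For concave costs it implies that
condition, because then $f(x/c)\ge f(x)/c$.

\section{Metric networks}\label{sec:metric}

Fix a game on a $\kappa$-inframetric. The benefit of storing an object can
collapse when someone nearby stores it too. The algorithm therefore credits
each copy only with a benefit that no later step can take away.

\para{Levels and safe radii}
When a copy of $\alpha$ is put into the cache of $i$, it receives a
\emph{radius} $R$, which stays fixed while the copy is there. Its
\emph{worth} is $f_{i\alpha}(R)$. The \emph{level} $g_i$ of node $i$ is the
least worth of its copies if $|P_i|=b_i$, and is $-1$ otherwise.

Node $i$ is \emph{tempted by $\alpha$ at distance $x$} if
\[
f_{i\alpha}(x/\kappa)>g_i .
\]
A node tempted at distance $x$ is tempted at every larger distance. Node
$i$ is a \emph{claimant} of $\alpha$ if $\alpha\notin P_i$ and $i$ is
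tempted by $\alpha$ at distance $\rho_i(\alpha)$. For $\alpha\notin P_j$,
the \emph{safe radius} of $j$ is
\[
R_j(\alpha)=\min\bigl\{d(j,l):\ l\ne j,\ \text{$l$ holds $\alpha$ or is a
node tempted by $\alpha$ at distance $d(j,l)$}\bigr\}.
\]
The server always qualifies as $l$, so the minimum exists.

The next lemma is the only place where the geometry is used. It shows that
if anyone claims an object, then some claimant gains even when credited
with no more than its safe radius.

\begin{lemma}\label{lem:progress}
If $\alpha$ has a claimant, then it has a claimant $j$ with
$f_{j\alpha}(R_j(\alpha))>g_j$.
\end{lemma}

\begin{proof}
Let $j$ be a claimant of $\alpha$ with the least safe radius
$x=R_j(\alpha)$. If $\rho_j(\alpha)\le\kappa x$, then
$f_{j\alpha}(x)\ge f_{j\alpha}(\rho_j(\alpha)/\kappa)>g_j$, and we are done.

Suppose that $\rho_j(\alpha)>\kappa x$, and let $l$ attain the minimum that
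defines $R_j(\alpha)$. Since $d(j,l)=x<\rho_j(\alpha)$, $l$ does not hold
$\alpha$. So $l$ is a node tempted by $\alpha$ at distance $x$. Let $h$ be a
holder of $\alpha$ nearest to $l$. Then $h\neq j$, and
\[
\kappa x<\rho_j(\alpha)\le d(j,h)\le\kappa\max\{x,\rho_l(\alpha)\}.
\]
Hence $\rho_l(\alpha)>x$, which makes $l$ a claimant. By the choice of $j$
we have $R_l(\alpha)\ge x$. Therefore
$f_{l\alpha}(R_l(\alpha))\ge f_{l\alpha}(x/\kappa)>g_l$, and $l$ is the
required claimant.
\end{proof}

\para{The algorithm}

\smallskip\noindent\emph{Initialization.} All caches are empty.

\smallskip\noindent\emph{Step.} If no object has a claimant, stop.
Otherwise choose any object $\alpha$ and claimant $j$ of $\alpha$ with
$f_{j\alpha}(R_j(\alpha))>g_j$. Add $\alpha$ to $P_j$ with radius
$R_j(\alpha)$. If now $|P_j|>b_j$, remove a copy of least worth from $P_j$.

\smallskip
Lemma~\ref{lem:progress} shows that the choice is always possible.

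\begin{lemma}\label{lem:invariant}
The following statements hold throughout the algorithm.
\begin{enumerate}
\item No level decreases.
\item If node $k$ holds $\alpha$ with radius $R$, then every $l\ne k$ with
$d(k,l)<R$ is a node that neither holds $\alpha$ nor is tempted by $\alpha$
at distance $d(k,l)$. In particular, $R\le\rho_k(\alpha)$.
\item Successive copies of the same object at the same node have strictly
increasing radii.
\end{enumerate}
\end{lemma}

\begin{proof}
A step changes only the level of $j$. If the cache of $j$ was not full,
that level was $-1$. If it was full, a copy of worth $g_j$ is replaced by
one of larger worth. This proves the first statement.

The second statement holds for a new copy by the definition of the safe
radius. Removing copies and raising levels cannot invalidate it. It remains
to check that the node $j$ receiving $\alpha$ is not at distance less than
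$R$ from a node $k$ that already holds $\alpha$ with radius $R$. If it were,
then by induction $j$ would not be tempted by $\alpha$ at distance
$d(k,j)$. Since $\rho_j(\alpha)\le d(k,j)$, it would not be a claimant.

For the third statement, the worth of a removed copy is the level of its
node just before the removal. By the first statement, every later copy at
that node has larger worth. A later copy of the same object thus has a
larger radius, as the cost function is nondecreasing.
\end{proof}

\begin{theorem}\label{thm:main}
Every CSR game on a $\kappa$-inframetric has a $\kappa$-equilibrium. In
particular, every CSR game on a metric has a $2$-equilibrium. The algorithm
finds one in at most $n^2m$ steps, each using $O(n^2m)$ arithmetic
operations, comparisons and evaluations of cost functions.
\end{theorem}

\begin{proof}
A radius at node $j$ is one of the $n$ distances $d(j,l)$ with $l\neq j$.
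By Lemma~\ref{lem:invariant}(3), each of the $nm$ pairs $(j,\alpha)$ is
chosen at most $n$ times. A step can compute all the numbers
$\rho_j(\alpha)$ and $R_j(\alpha)$ from their definitions within the stated
bound.

At termination every cache is full, since a node of level $-1$ claims every
object it lacks. Let $\alpha\in P_i$ have radius $R$, and let
$\beta\notin P_i$. Node $i$ does not claim $\beta$, so
Lemma~\ref{lem:invariant}(2) gives
\begin{equation}\label{eq:pair}
f_{i\beta}(\rho_i(\beta)/\kappa)\le g_i\le f_{i\alpha}(R)\le
f_{i\alpha}(\rho_i(\alpha)).
\end{equation}
Now let $|Q_i|\le b_i$. Then $|Q_i\setminus P_i|\le|P_i\setminus Q_i|$, so
there is an injection $\pi:\Obj\setminus P_i\to\Obj\setminus Q_i$ that fixes
the objects outside $Q_i$ and maps $Q_i\setminus P_i$ into
$P_i\setminus Q_i$. By monotonicity and \eqref{eq:pair},
\[
f_{i\beta}(\rho_i(\beta)/\kappa)\le f_{i\pi(\beta)}(\rho_i(\pi(\beta)))
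\qquad\text{for all }\beta\notin P_i .
\]
Summing over $\beta$ gives \eqref{eq:def} with $c=\kappa$.
\end{proof}

\para{Other utilities and fractional games}
The last comparison holds term by term. The placement is therefore also a
$\kappa$-approximate equilibrium if each node replaces the sum of its
weighted distances by their maximum, or by an $L_p$ norm of its own choice.

With linear costs it is also a $\kappa$-approximate equilibrium of the
fractional game of~\cite{GKKPRS}, whose exact equilibria are shown there to
be PPAD-hard to find on metrics. Indeed, against integral opponents a node
that stores fractions $q_\alpha$ pays
$\sum_\alpha r_i(\alpha)(1-q_\alpha)\rho_i(\alpha)$, and this is minimized
by an integral choice.

\section{Non-existence below the threshold and the decision problem}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
Fix $c\ge1$. For metric CSR games with unit caches, it is NP-hard to
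distinguish games that have an equilibrium from games that have no
$c$-equilibrium, in each of the following cases:
\begin{enumerate}
\item[(a)] $c<2$, and every cost function takes at most two values;
\item[(b)] $c<\sqrt2$, and costs are linear.
\end{enumerate}
In both cases there are games without a $c$-equilibrium.
\end{theorem}

Both proofs reduce from 3SAT. For each variable there is a \emph{variable
node} and two objects, one for each of its literals. For each clause there
is a gadget that can be stable only if the clause is satisfied. An
unsatisfiable formula then gives the last assertion. We write $[x>a]$ for
the indicator of $x>a$.

\subsection{The factor two is optimal}\label{sec:two}

Fix $k\ge2$ with $1-2^{-k}>c/2$. Each node has a \emph{list} of objects. Its
cost function is $0$ for an unlisted object, and $3$ plus a
\emph{surcharge} for a listed one.

\begin{itemize}
\item A variable node lists the objects of its two literals, with surcharge
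$0$, and is their \emph{owner}.
\item Each clause has a \emph{chain} of nodes $e_0,\dots,e_k,o$ and its own
objects $\alpha,\beta_0,\dots,\beta_k$. Node $o$ lists only $\alpha$, with
surcharge $0$. Node $e_t$ lists $\alpha$ with surcharge $2[x>2^{-t-1}]$. It
also lists $\beta_t$ with surcharge $1$, and is the owner of $\beta_t$.
\item A \emph{relay from $\beta$ to $e_t$} consists of a new node $w$ and a
new object $\omega$, called an \emph{alarm} of $e_t$. Node $w$ lists $\beta$
with surcharge $2[x>1]$ and $\omega$ with surcharge $1$. Node $e_t$ lists
$\omega$ with surcharge $4[x>1]$.
\end{itemize}
In each chain we add a relay from $\beta_u$ to $e_t$ whenever $u\le t-2$,
and a relay to $e_0$ from the object of each literal of the clause.

Distances within a chain are those of the real line, with $e_t$ at $2^{-t}$
and $o$ at $0$. Every relay node is at distance $1$ from every node that is
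not a relay. All remaining distances, including those to the server, are
$2$. This is a metric. A triangle with all sides in $[1,2]$ satisfies the
triangle inequality. Any other triangle has two corners in one chain, and
its third corner is either in that chain or at the same distance, $1$ or
$2$, from both.

The alarm of a relay from $\beta$ \emph{rings} if the owner of $\beta$ does
not hold $\beta$.

\begin{lemma}\label{lem:chain}
In a $c$-equilibrium every node holds a listed object, and the following
statements hold for each chain node $e_t$.
\begin{enumerate}
\item If an alarm of $e_t$ rings, then $e_t$ does not hold $\alpha$.
\item If none rings and $\rho_{e_t}(\alpha)\le2^{-t-1}$, then $e_t$ holds
$\beta_t$.
\item If none rings and $\rho_{e_t}(\alpha)>c\,2^{-t-1}$, then $e_t$ holds
$\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every distance is at most $1$ or equal to $2$, and $2/c>1$. So the discount
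in \eqref{eq:def} affects only the term for $\alpha$ at a node $e_t$, and
lowers it by at most $2$. A node holding no listed object could save at
least $3$, so there is no such node.

Consider a relay $(w,\omega)$ from $\beta$ to $e_t$. If the owner holds
$\beta$, then $\rho_w(\beta)=1$, so $w$ holds $\omega$, and $\omega$ has
surcharge $0$ at $e_t$. Otherwise $\rho_w(\beta)=2$, so $w$ holds $\beta$,
and $\omega$ has surcharge $4$ at $e_t$.

The discount has no effect on $e_t$ if $e_t$ holds $\alpha$, or if the
distance condition in statement 2 or 3 is met. In these cases $e_t$ must
hold an object of largest surcharge, which gives all three statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take a $c$-equilibrium, and call a literal true if its variable node does
\emph{not} hold its object. This is a truth assignment. Suppose that some
clause is false, so that no alarm of its node $e_0$ rings.

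If $e_t$ holds $\beta_t$ for all $t<k$, then
$\rho_{e_0}(\alpha)\ge1-2^{-k}>c/2$. By Lemma~\ref{lem:chain}(3), $e_0$
holds $\alpha$, a contradiction. So there is a least $u<k$ such that $e_u$
does not hold $\beta_u$. No alarm of $e_u$ or $e_{u+1}$ rings. Every $e_t$
with $t\ge u+2$ has a ringing alarm and does not hold $\alpha$. Thus
$\rho_{e_{u+1}}(\alpha)=2^{-u-1}>c\,2^{-u-2}$, and $e_{u+1}$ holds $\alpha$.
Then $\rho_{e_u}(\alpha)\le2^{-u-1}$, so $e_u$ holds $\beta_u$, again a
contradiction. The assignment therefore satisfies the formula.

Conversely, take a satisfying assignment. Let each variable node hold the
object of its false literal. In each chain let $o$ and $e_1$ hold $\alpha$.
No $e_t$ will hold $\beta_t$, so every $e_t$ with $t\ne1$ has a ringing
alarm, and we let it hold one. Let a relay $(w,\omega)$ from $\beta$ hold
$\beta$ if $\omega$ rings, and $\omega$ otherwise. Node $e_1$ has no alarms
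and $\rho_{e_1}(\alpha)=1/2$. Every node now holds a listed object of
largest surcharge, so this is an equilibrium.
\end{proof}

\subsection{Linear costs}\label{sec:root}

Fix a rational $\lambda$ with $c<\lambda<\sqrt2$, and $k\ge2$ with
$2k/(k+1)\ge\lambda^2$. Put $B_t=2-t/k$. Then $B_0=2$, $B_k=1$, and
\begin{equation}\label{eq:B}
2B_t\ge\lambda^2B_{t-1}\qquad(1\le t\le k).
\end{equation}
All distances between distinct points will lie in $[1,2]$, so they form a
metric. Unspecified distances are $2$, and unspecified rates are $0$. To
\emph{pin} $\gamma$ at distance $x$ from $v$, we add a node at distance $x$
from $v$ that requests only $\gamma$. It holds $\gamma$ in every
$c$-equilibrium.

Every other node $v$ requests two objects. Call $r_v(\gamma)\rho_v(\gamma)$
the \emph{value} of $\gamma$ to $v$. In a $c$-equilibrium $v$ holds one of
its two objects, since otherwise it could halve its cost. If one value is
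at least $\lambda$ times the other, $v$ holds the more valuable object.

\para{Followers}
A \emph{follower of $(u,\beta)$ with output $\gamma$} is a new node $z$ with
$d(z,u)=1$, $r_z(\beta)=1$ and $r_z(\gamma)=\lambda$, and with $\gamma$
pinned at distance $1$ from $z$. In the construction below, $u$ is the only
other node at distance less than $2$ from $z$ that requests $\beta$. So
$\gamma$ has value $\lambda$, while $\beta$ has value $1$ if $u$ holds it
and value $2>\lambda^2$ if not. Hence $z$ holds $\gamma$ if $u$ holds
$\beta$, and holds $\beta$ otherwise.

\para{The construction}
A variable node requests the objects of both its literals at rate $1$, and
both are pinned at distance $1$ from it. This time a literal is true if its
variable node holds its object. Each clause has its own objects
$\gamma,\beta_0,\dots,\beta_k$ and the following nodes.
\begin{itemize}
\item Nodes $p_1,\dots,p_k$, with $d(p_t,p_{t+1})=B_t$ for $t<k$. Node $p_t$
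requests $\beta_{t-1}$ at rate $\lambda/2$ and $\beta_t$ at rate $1$, and
$\beta_t$ is pinned at distance $B_t$ from $p_t$.
\item A follower $z$ of $(p_k,\beta_k)$ with output $\gamma$.
\item For $1\le t<k$, a follower $z_t$ of $(z,\gamma)$ with output
$\beta_t$, at distance $1$ from $p_t$.
\item For each literal of the clause, a follower of its variable node and
object, with output $\beta_{k-1}$, at distance $B_{k-1}$ from $p_k$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
By the choice of rates and by \eqref{eq:B}, node $p_t$ obeys two rules in
every $c$-equilibrium. Each rule also describes its best response.
\begin{enumerate}
\item[(i)] If $\rho_{p_t}(\beta_{t-1})=2$ and $\rho_{p_t}(\beta_t)=1$, it
holds $\beta_{t-1}$.
\item[(ii)] If $\rho_{p_t}(\beta_{t-1})=B_{t-1}$ and
$\rho_{p_t}(\beta_t)=B_t$, it holds $\beta_t$.
\end{enumerate}
Suppose that a clause is false in a $c$-equilibrium. Then
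$\rho_{p_1}(\beta_0)=2=B_0$. For $t\ge2$, the distance
$\rho_{p_t}(\beta_{t-1})$ is $B_{t-1}$ if $p_{t-1}$ holds $\beta_{t-1}$, and
is $2$ otherwise.

If $p_k$ holds $\beta_k$, then every $z_t$ holds $\beta_t$, so
$\rho_{p_t}(\beta_t)=1$ for all $t\le k$. Rule (i) and induction show that
every $p_t$ holds $\beta_{t-1}$, a contradiction at $t=k$. If $p_k$ does not
hold $\beta_k$, then no $z_t$ holds $\beta_t$, so
$\rho_{p_t}(\beta_t)=B_t$ for all $t\le k$. Rule (ii) and induction show
that every $p_t$ holds $\beta_t$, again a contradiction at $t=k$.

Conversely, let the variable nodes, which are always indifferent between
their two objects, encode a satisfying assignment. In each clause let $p_k$
hold $\beta_k$, let $p_t$ hold $\beta_{t-1}$ for $t<k$, and let the pins and
followers act as described. Rule (i) applies to $p_t$ for $t<k$. Rule (ii)
applies to $p_k$, because the follower of a true literal holds
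$\beta_{k-1}$. This is an equilibrium.
\end{proof}

\section{Undirected networks with binary object preferences}
\label{sec:binary}

We now turn to exact equilibria, with unit caches as in~\cite{GKKPRS}. Let
$S_i$ be the set of objects that node $i$ requests. Holding an object that
maximizes $\rho_i$ over $S_i$ is a best response. Finding an equilibrium is
in PLS, by the potential function of~\cite[Section~5.2]{GKKPRS}. We regard
objects as colors.

\subsection{Three objects}\label{sec:three}

\begin{theorem}\label{thm:three}
For undirected networks with binary preferences over three objects, an
equilibrium can be found in time $O(n^4)$.
\end{theorem}

Let a graph $H$ be properly colored with $\mathbb{Z}_3$. A \emph{move}
changes the color of one vertex and keeps the coloring proper. A vertex is
\emph{frozen} if no sequence of moves changes its color. The following fact
comes from~\cite{CHJ}. We include its short proof.

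\begin{lemma}\label{lem:frozen}
In linear time one can decide whether a vertex $u$ is frozen and, if it is
not, find a sequence of moves that changes its color.
\end{lemma}

\begin{proof}
Orient each edge from color $\gamma$ to color $\gamma+1$. A vertex can move
exactly when it is a source or a sink, and the move reverses all its arcs.
Suppose that the vertices from which $u$ is reachable, $u$ included, span
no directed cycle. Move them in topological order. Each is a source when
its turn comes, so $u$ eventually moves. The same works with sinks if the
vertices reachable from $u$ span no directed cycle.

Otherwise some directed cycle leads to $u$, and $u$ leads to some directed
cycle. These cycles and the connecting paths form a subgraph in which every
vertex has an incoming and an outgoing arc. None of its vertices can be the
first of them to move, so $u$ is frozen.
\end{proof}

\para{The algorithm}
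We may assume that every $S_i$ is nonempty, since a node without requests
accepts any object.

\smallskip\noindent\emph{Initialization.} The graph $H$ has vertex set
$V\cup\{a_0,a_1,a_2\}$. It contains the triangle $a_0a_1a_2$ and the edges
$\{i,a_\gamma\}$ with $\gamma\notin S_i$. Give $a_\gamma$ the color
$\gamma$, and give each node $i$ a color from $S_i$. The triangle stays
frozen throughout. The \emph{candidate edges} are the pairs
$\{i,j\}\subseteq V$, of length $d(i,j)$, and the pairs $\{i,a_\gamma\}$
with $\gamma\in S_i$, of length $d(i,s)$.

\smallskip\noindent\emph{Step.} Take the next candidate edge in order of
nondecreasing length. If its ends have different colors, add it to $H$. If
they have the same color and both are frozen, discard it. Otherwise make
moves from Lemma~\ref{lem:frozen} until one of its ends first changes
color, and then add it to $H$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
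There are $O(n^2)$ steps, each taking time $O(n^2)$. Let every node hold its
final color, which lies in $S_i$. For $\gamma\in S_i$, the distance
$\rho_i(\gamma)$ is the least length of a candidate edge from $i$ to a
vertex of color $\gamma$.

Suppose that $i$ holds $\alpha$ and that $\rho_i(\beta)>\rho_i(\alpha)$ for
some $\beta\in S_i$. Some candidate edge at $i$ of length $\rho_i(\alpha)$
has both ends colored $\alpha$, so it was discarded. Let $H'$ be the graph
at that moment, when $i$ was frozen. All later moves are also moves in
$H'$, because edges are only added. Every edge of $H'$ at $i$ either leads
to some $a_\gamma$ with $\gamma\notin S_i$ or has length at most
$\rho_i(\alpha)$. So in the final coloring no neighbor of $i$ in $H'$ has
color $\beta$. One more move in $H'$ recolors $i$, a contradiction.
\end{proof}

\subsection{PLS-completeness for four objects}\label{sec:pls}

\begin{theorem}\label{thm:pls}
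For every fixed $m\ge4$, finding an equilibrium in an undirected network
with binary preferences over $m$ objects is PLS-complete. This holds even
if the distances form a metric and all request rates equal $1$.
\end{theorem}

We reduce from the PLS-complete problem \textsc{Flip}~\cite{JPY}. Its input
is a circuit computing $\val:\{0,1\}^q\to\{0,1\}^N$, whose output is read as
an integer with the most significant bit first. The task is to find a
\emph{local optimum}, a string whose value cannot be increased by changing
one bit. From this circuit we obtain a polynomial-size circuit $\nxt$ with
$\val(\nxt(x))>\val(x)$ whenever $x$ is not a local optimum.

The game keeps a flag for each bit of the value. A flag can be on only if a
register holds a string that justifies it. While a flag is off, its
register is released and follows the successor of the current solution. If
that successor were better, some flag would have to turn on.

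\para{Networks and lists}
We describe a simple graph with its $E$ edges in a linear order. The $t$-th
edge has length $1+t/(E+1)$. All other distances, including those to the
server, are $2$. This is a metric. The colors are $0,\dots,m-1$, and all
rates are $1$. An edge $\{u,v\}$ \emph{opposes} $\gamma$ at $v$ if $u$ holds
$\gamma$. In an equilibrium every node holds a color, and:
\begin{quote}
$(*)$ If an edge $e$ opposes $\gamma$ at $v$, and some other color is
opposed at $v$ by no edge shorter than $e$, then $v$ does not hold $\gamma$.
\end{quote}

The shortest edges form a clique on \emph{anchors} $a_0,\dots,a_{m-1}$. By
$(*)$ the anchors hold distinct colors in every equilibrium, and we rename
the colors so that $a_\gamma$ holds $\gamma$. Every other node $v$ has a
nonempty list $L(v)\subseteq\{0,1,2,3\}$. The next shortest edges join each
such $v$ to the anchors $a_\gamma$ with $\gamma\notin L(v)$. By $(*)$, $v$
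holds a color from $L(v)$. From now on we compare only listed colors.

\para{Gates}
Every node other than an anchor is a \emph{gate}. Its list consists of an
\emph{off color} and one or two \emph{on colors}, and the gate is off or on
according to the color it holds. A \emph{literal} is a pair $(u,\gamma)$
with $\gamma\in L(u)$. It is true if $u$ does not hold $\gamma$. Thus ``$u$
is on'' is a literal, and so is ``$u$ is off'' when $|L(u)|=2$.

An on color $\gamma$ of a gate $v$ may \emph{require} a literal
$(u,\gamma)$, provided that $L(u)\cap L(v)=\{\gamma\}$. We then add the edge
$\{u,v\}$. It is a \emph{requirement edge} of $v$ and a \emph{reader edge}
of $u$, and $v$ is a \emph{reader} of $u$. Among listed colors this edge can
oppose only $\gamma$. It does so at $v$ when the literal is false. It does
so at $u$ when $v$ holds $\gamma$, and then we call it \emph{active}.

Each gate also has a \emph{drive edge} to the anchor of its off color,
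longer than all its requirement edges. Its requirement edges and drive edge
are its \emph{own edges}. A gate is \emph{enabled} if, for one of its on
colors, all required literals are true.

\begin{lemma}\label{lem:gate}
In an equilibrium, the following statements hold for every gate $v$.
\begin{enumerate}
\item Suppose that $v$ holds an on color with a requirement edge $e$, and
that no reader edge of $v$ shorter than $e$ is active. Then the literal
required through $e$ is true.
\item If $v$ is enabled, and no reader edge shorter than its drive edge
opposes an on color at $v$, then $v$ is on.
\item If no reader edge shorter than its drive edge is active, then $v$ is
on exactly when it is enabled.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the drive edge and active reader edges can oppose the off color. In
statement 1, therefore, no edge shorter than $e$ opposes the off color. If
the literal were false, $e$ would oppose the color that $v$ holds, contrary
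to $(*)$. In statement 2, the drive edge opposes the off color and no
shorter edge opposes the enabling on color, so $(*)$ applies again.
Statement 3 follows from the first two.
\end{proof}

\para{Circuits}
A literal $(u,\beta)$ with $L(u)=\{\alpha,\beta\}$ has \emph{type}
$(\alpha,\beta)$. For $\gamma\notin\{\alpha,\beta\}$, a new gate with on
color $\beta$ and off color $\gamma$ may require this literal. The literal
saying that the new gate is on is a \emph{copy}, of type $(\beta,\gamma)$.

A chain of copies of bounded positive length converts any type into any
type. To see this, let $\alpha,\beta,\gamma,\delta$ be the four colors. From
$(\alpha,\beta)$ we pass through $(\beta,\gamma)$ and $(\gamma,\alpha)$ to
either $(\alpha,\beta)$ or $(\alpha,\delta)$, and symmetrically we reach
$(\alpha,\gamma)$. So all types with the same first entry are reachable, and
one more copy changes the first entry to any other color.

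A gate with one on color computes the AND of the literals it requires. An
OR gate has off color $0$ and on colors $1$ and $2$, which require literals
of types $(3,1)$ and $(3,2)$ respectively. A gate with on color $0$ and off
color $3$ copies its output into type $(0,3)$. Using chains of copies, we
can thus build any Boolean circuit from AND gates and literals of both
signs. We can also build any monotone circuit so that its gates are read
only through the literal ``is on''. Each wire gets its own chain, so no two
nodes are joined twice. Copies are themselves gates of the circuit.

\para{The construction}
We identify on with $1$ and off with $0$. The network has the following
parts.
\begin{itemize}
\item For $i=1,\dots,N$, a \emph{flag} $F_i$ and a \emph{register}
$y_i=(y_{i1},\dots,y_{iq})$. These are gates with two colors.

\item For each $i$, a \emph{checker} $K_i$. This is a monotone circuit whose
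inputs are the literals, of both signs, of $F_1,\dots,F_{i-1}$ and $y_i$. As
a Boolean circuit it evaluates to true exactly when
\[
\text{the first $i$ bits of $\val(y_i)$ are }F_1\cdots F_{i-1}1 .
\]
Pushing negations to the inputs gives such a circuit of polynomial size.
Its gates are read only through ``is on''. The flag $F_i$ requires its
output, and all copies between the inputs and $F_i$ belong to $K_i$.

\item A \emph{successor circuit}. It reads the registers only through
\emph{selectors} $\sigma_{ij}=F_i\wedge y_{ij}$, whose colors are chosen so
that they require ``$y_{ij}$ is on'' directly, without a copy. From the
flags and selectors it computes $x$ and $z=\nxt(x)$. Here $x=y_\ell$ for the
largest $\ell$ with $F_\ell=1$, and $x=0^q$ if all flags are off. Each
register gate $y_{ij}$ requires a copy of $z_j$. These copies belong to the
successor circuit.

\item For each $i$, a \emph{comparator} circuit computing the bit $A_i$,
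which is $1$ exactly when $y_i=z$. Every on color of every gate of $K_i$
additionally requires a copy of $A_i$, through a \emph{release edge}. These
copies belong to the comparator.
\end{itemize}
After the clique and list edges, the edges come in the following order, from
short to long. Each circuit is traversed gate by gate in topological order.
\begin{enumerate}
\item For $i=1,\dots,N$ in turn: the requirement edges of $K_i$ other than
release edges, and then the own edges of $F_i$.
\item The own edges of the successor circuit.
\item The own edges of the registers.
\item The own edges of the comparators.
\item The release edges, and then the drive edges of the checkers.
\end{enumerate}
The construction takes polynomial time.

Fix an equilibrium. For flags, successor gates and comparator gates, all
reader edges are longer than the drive edge. By Lemma~\ref{lem:gate}(3),
the selectors and the bits of $x$, $z$ and $A_i$ have their intended values,
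and $F_i$ is on exactly when the output gate of $K_i$ is on.

\begin{lemma}\label{lem:sound}
If $F_i=1$, then the first $i$ bits of $\val(y_i)$ are
$F_1\cdots F_{i-1}1$.
\end{lemma}

\begin{proof}
At a gate of $K_i$, every requirement edge other than a release edge is
shorter than every reader edge. By Lemma~\ref{lem:gate}(1) and induction in
topological order, each gate of $K_i$ that is on evaluates to true in the
Boolean circuit. Since $F_i=1$, the output gate is on.
\end{proof}

\begin{lemma}\label{lem:complete}
If $F_i=0$, then the first $i$ bits of $\val(z)$ are not
$F_1\cdots F_{i-1}1$.
\end{lemma}

\begin{proof}
We first show that $y_i=z$. Otherwise $A_i=0$, and no gate of $K_i$ is
enabled. The readers of a gate of $K_i$ are later gates of $K_i$ or the
flag $F_i$, which is off. Lemma~\ref{lem:gate}(3), applied in reverse
topological order, shows that every gate of $K_i$ is off. The selectors
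$\sigma_{ij}$ are off as well. The remaining readers of $y_{ij}$ are
comparator gates, whose edges are longer than the drive edge of $y_{ij}$.
So Lemma~\ref{lem:gate}(3) applies to $y_{ij}$ and gives $y_{ij}=z_j$ for
every $j$, a contradiction.

Thus $y_i=z$ and $A_i=1$. The reader edges of a gate of $K_i$ never oppose
its on colors. By Lemma~\ref{lem:gate}(2) and induction in topological
order, each gate of $K_i$ that evaluates to true is on. The output gate is
off because $F_i=0$. Hence $K_i$ evaluates to false on $y_i=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pls}]
Let $F$ be the integer with bits $F_1\cdots F_N$. We claim that
$\val(x)\ge F$. This is clear if $F=0$. Otherwise let $\ell$ be the largest
index with $F_\ell=1$. By Lemma~\ref{lem:sound}, $\val(x)$ and $F$ agree in
their first $\ell$ bits, and the remaining bits of $F$ are $0$.

If $x$ were not a local optimum, then $\val(z)>\val(x)\ge F$. At the first
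position $i$ where $\val(z)$ and $F$ differ, we would have $F_i=0$, and the
first $i$ bits of $\val(z)$ would be $F_1\cdots F_{i-1}1$. This contradicts
Lemma~\ref{lem:complete}. So every equilibrium yields a local optimum $x$,
which can be read off in polynomial time.
\end{proof}

In these games an improving move saves at least $1/(E+1)$, and no cost
exceeds $2m$. Every $(1+\varepsilon)$-equilibrium with
$\varepsilon<1/(2m(E+1))$ is therefore exact. Hence there is no fully
polynomial approximation scheme for equilibria unless all of PLS is
solvable in polynomial time.

\section{Concluding remarks}\label{sec:concl}

The triangle inequality alone guarantees a placement that is stable within
a factor of two, whatever the demands and capacities, and no smaller factor
works for general nondecreasing costs. For exact equilibria,
Theorems~\ref{thm:three} and~\ref{thm:pls} fill the entry left open in the
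classification of~\cite{GKKPRS}.

Two questions remain. The first is the exact threshold for linear costs,
which lies between $\sqrt2$ and $2$. By Theorem~\ref{thm:lower}(a), any
improvement on $2$ must use more than the monotonicity of the costs. The
second concerns binary preferences on metrics. A $2$-equilibrium is easy to
find and an inverse-polynomial error is PLS-hard, and we do not know
whether every fixed error $\varepsilon>0$ can be achieved in polynomial
time.

\end{document}
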